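\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\isl}{\mathfrak{isl}(2)}

\begin{document}

\title{Maximal flat space boundary conditions for the three-dimensional Einstein--Hilbert action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct asymptotically flat boundary conditions in the metric formulation of
three-dimensional Einstein gravity with six towers of boundary charges and six chemical
potentials. At null infinity six towers were known for Chern--Simons charges, while the metric
formulation had reached four, with the help of corner terms. Our charges are the unmodified
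Iyer--Wald charges of the Einstein--Hilbert action. They are finite, integrable and conserved,
and they generate the $\isl_k$ current algebra. An explicit boundary term makes the variational
principle well-defined. We prove that six is optimal: under a locality assumption, no boundary
conditions in $D$ dimensions have more than $D+3$ towers of finite Iyer--Wald charges. Finally,
we show that for the metrics originally associated with the $\isl_k$ algebra these charges either
diverge or form at most four towers.
\end{abstract}

\section{Introduction}

The symmetries of an isolated gravitating system depend on what is held fixed at infinity. The
fall-off conditions of Bondi, van der Burg, Metzner and Sachs \cite{BMS} lead to the BMS algebra.
Their three-dimensional version \cite{ABS} leads to the centrally extended $\mathfrak{bms}_3$
algebra \cite{BC}, which has two towers of charges. A tower is a family of charges labelled by one
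arbitrary function on the celestial circle. Weaker fall-off conditions can produce more towers,
and one would like to know where this process ends.

Grumiller, Merbis and Riegler \cite{GMR}, following the AdS$_3$ analysis \cite{GR}, gave an answer
in the Chern--Simons formulation \cite{CS}. They found six towers and six chemical potentials, with
the current algebra $\isl_k$ as asymptotic symmetry algebra (ASA). They also displayed associated
metrics and asymptotic Killing vectors. They did not compute the charges of the Einstein--Hilbert
action, and they left its variational principle as an open problem.

The distinction matters, because the symplectic potentials of the two formulations differ by a
corner term \cite{DPS} that need not vanish at infinity. Indeed, metric analyses have found fewer
towers: two in Bondi gauge with a free boundary metric \cite{RZ}, three on a null surface at finite
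distance \cite{Null}, and four in Bondi--Weyl gauge \cite{GGZ} and on causal boundaries
\cite{Causal}. To our knowledge four is the largest number obtained so far at null infinity. The
four-tower constructions add corner terms to remove a linear divergence, and their charges are in
general not conserved. Charged Carroll boosts have been obtained in the Chern--Simons formulation
\cite{Frames}, recently together with the Bondi--Weyl modes \cite{DM}. On the other hand, at a
corner at \emph{finite} distance the Einstein--Hilbert action has charges for the extended corner
algebra \cite{DF,CL,FOPS}, which contains six functions in three dimensions. See \cite{Geiller} for
a comparison with first order variables in that setting.

Can all six towers survive at null infinity in the metric theory, without renormalization? And
could some other boundary conditions give more than six? In this work we answer yes to the first
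question and no to the second. More precisely, we establish the following results.
\begin{enumerate}
\item There are boundary conditions with a smooth null infinity and six arbitrary chemical
potentials whose unmodified Iyer--Wald charges \cite{IW} are finite, integrable and conserved.
They form six towers and generate $\isl_k$ with $k=1/(4G)$. For standard values of the chemical
potentials the phase space contains all Bondi gauge solutions.
\item The Einstein--Hilbert action plus the boundary term in \eqref{action} has a well-defined
variational principle for these boundary conditions.
\item In $D$ dimensions, local boundary conditions with finite Iyer--Wald charges have at most
$D+3$ towers. Result 1 attains this bound.
\item For the metrics of \cite{GMR} the Iyer--Wald charges diverge or form at most four towers.
\end{enumerate}
The two towers beyond those of Bondi--Weyl gauge come from the $\cO(r)$ term in $g_{uu}$ and the
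$\cO(r^{-2})$ term in $g_{rr}$.

The plan is as follows. Section \ref{s2} relates the metric charges to the Chern--Simons ones.
Section \ref{s3} contains the boundary conditions, their solutions and their ASA. Section \ref{s4}
proves the upper bound. Section \ref{s5} treats special cases and the metrics of \cite{GMR}.
Section \ref{s6} establishes charge conservation and the variational principle, and lists open
issues.

\section{Flat space Einstein gravity in metric and Chern--Simons formulation}\label{s2}

Our action is $I_{\rm EH}=\frac{1}{16\pi G}\int\dd^3x\sqrt{-g}\,R$. The Chern--Simons connection
serves only to parametrize metrics. We fix conventions in section \ref{s21}, rewrite the symplectic
potential in section \ref{s22} and derive a formula for the charges in section \ref{s23}.

\subsection{Conventions}\label{s21}

We use coordinates $(u,r,\vp)$, oriented in this order, with $\vp\sim\vp+2\pi$. A prime denotes
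$\partial_\vp$. The generators of $\isl$ obey
\begin{equation}
[L_n,L_m]=(n-m)L_{n+m}\qquad [L_n,M_m]=(n-m)M_{n+m}\qquad [M_n,M_m]=0
\end{equation}
with $n,m=0,\pm1$. The non-vanishing entries of the invariant bilinear form are
$\langle L_n,M_m\rangle=\eta_{nm}$, where $\eta_{00}=1$ and $\eta_{\pm1,\mp1}=-2$. For translations
we use the basis $(P_1,P_2,P_3)=(\frac12M_{-1},M_0,M_1)$, in which the Minkowski metric has
$\eta_{13}=-1$ and $\eta_{22}=1$. We set $\epsilon_{123}=1$ and $k=1/(4G)$.

An $\isl$ connection $a=\omega+e$ is decomposed as
\begin{equation}\label{conn}
\omega=\bm\sigma L_1+\bm\kappa L_0-\tfrac12\bm\lambda L_{-1}\qquad\qquad
e=\bm\chi P_1+\bm\nu P_2+\bm\tau P_3\,.
\end{equation}
Bold letters are one-forms. The corresponding plain letters are their $\vp$-components, which we
call currents. In the notation of \cite{GMR},
$(\sigma,\kappa,\lambda)=(-\mathcal M^+,2\mathcal M^0,2\mathcal M^-)$ and
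$(\tau,\nu,\chi)=(-\mathcal L^+,2\mathcal L^0,-2\mathcal L^-)$. For a translation $V=V^IP_I$ we have
\begin{equation}
\omega^I{}_J=\begin{pmatrix}\bm\kappa&\bm\lambda&0\\ \bm\sigma&0&\bm\lambda\\ 0&\bm\sigma&-\bm\kappa\end{pmatrix}
\qquad
\langle V,\omega\rangle=\tfrac12\epsilon_{IJK}V^I\omega^{JK}=-V^1\bm\sigma+V^2\bm\kappa+V^3\bm\lambda\,.
\end{equation}
We write $D=\dd+[\omega,\cdot\,]$, $D_a=\dd+[a,\cdot\,]$ and
$F=\dd\omega+\frac12[\omega,\omega]$. The connection $a$ is flat if $F=De=0$, that is, if
\begin{equation}\label{flat}
\begin{aligned}
\dd\bm\sigma&=\bm\kappa\wedge\bm\sigma &\qquad \dd\bm\tau&=\bm\kappa\wedge\bm\tau+\bm\nu\wedge\bm\sigma\\
\dd\bm\kappa&=\bm\sigma\wedge\bm\lambda & \dd\bm\nu&=\bm\tau\wedge\bm\lambda+\bm\chi\wedge\bm\sigma\\
\dd\bm\lambda&=\bm\lambda\wedge\bm\kappa & \dd\bm\chi&=\bm\nu\wedge\bm\lambda+\bm\chi\wedge\bm\kappa\,.
\end{aligned}
\end{equation}

Let $b=e^Y$ with $Y=Y^IP_I$. Then $b^{-1}(\dd+a)b=\omega+E$, and the dreibein and metric are
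\begin{equation}\label{metric}
E=e+DY\qquad\qquad \dd s^2=-2E^1E^3+(E^2)^2\,.
\end{equation}
We denote the dual frame by $e_I$. If $a$ is flat, then $\omega$ is torsion-free and the metric is
flat. Unlike \cite{GMR}, we allow $Y$ to depend on the state.

\subsection{Symplectic potential}\label{s22}

The symplectic potential of $I_{\rm EH}$ is the two-form $\theta$ dual to
\begin{equation}
\theta^\mu=\frac{\sqrt{-g}}{16\pi G}\big(g^{\alpha\beta}\delta\Gamma^\mu_{\alpha\beta}
-g^{\mu\alpha}\delta\Gamma^\beta_{\alpha\beta}\big)\,.
\end{equation}
Equivalently, $16\pi G\,\theta=-\epsilon_{IJK}E^I\wedge\delta\Gamma^{JK}$, where $\delta\Gamma$ is
regarded as a one-form with two frame indices.

For the moment $a$ is any connection on spacetime, not necessarily flat. Let $\omega+C$ be the
torsion-free connection of $E$, and define the matrix $S$ by $\delta E^I=S^I{}_JE^J$. The relation
between spin connection and Christoffel symbols gives
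$\delta\Gamma=\delta(\omega+C)+\dd S+[\omega+C,S]$. Since $E$ is covariantly closed with respect to
$\omega+C$, this implies
\begin{equation}
8\pi G\,\theta=-\langle E\wedge\delta(\omega+C)\rangle+\dd\big(\tfrac12\epsilon_{IJK}E^IS^{JK}\big)\,.
\end{equation}
The last term is the corner term of De Paoli and Speziale \cite{DPS}, used in three dimensions in
\cite{GGZ}. Inserting $E=e+DY$ and $D\delta\omega=\delta F$ we obtain
\begin{align}
8\pi G\,\theta&=-\langle e\wedge\delta\omega\rangle+\dd\beta+\langle Y,\delta F\rangle
-\langle E\wedge\delta C\rangle \label{theta}\\
\beta&=-\langle Y,\delta\omega\rangle+\tfrac12\epsilon_{IJK}E^IS^{JK}\,. \label{beta}
\end{align}
In components,
\begin{equation}\label{ES}
\epsilon_{IJK}E^IS^{JK}=-E^1(S^2{}_1+S^3{}_2)+E^2(S^1{}_1-S^3{}_3)+E^3(S^1{}_2+S^2{}_3)\,.
\end{equation}

\subsection{Surface charges}\label{s23}

The symplectic current is
$\Omega(\delta_1,\delta_2)=\delta_1\theta(\delta_2)-\delta_2\theta(\delta_1)$. For a solution $g$, a
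linearized solution $h=\delta g$ and any vector field $\xi$, one has
$\Omega(\delta g,\mathcal L_\xi g)=\dd\cK_\xi$ \cite{IW}, where $\cK_\xi$ is dual to
\begin{equation}\label{IWform}
\cK^{\mu\nu}_\xi=\frac{\sqrt{-g}}{8\pi G}\Big(h^{\alpha[\mu}\nabla_\alpha\xi^{\nu]}
-\tfrac12h\nabla^{[\mu}\xi^{\nu]}-\xi^\alpha\nabla^{[\mu}h^{\nu]}{}_\alpha
+\xi^{[\mu}\nabla_\alpha h^{\nu]\alpha}-\xi^{[\mu}\nabla^{\nu]}h\Big)\,.
\end{equation}
The variation of the Iyer--Wald charge is the limit of $\oint\cK_\xi=\oint\dd\vp\,\cK^{ur}_\xi$ as
$r\to\infty$ at fixed $u$. We add nothing to this expression.

Now let $a$ be flat. Consider a gauge transformation $\delta_\epsilon a=D_a\epsilon$, with Lorentz
and translation parts $\epsilon=\epsilon_L+\epsilon_M$, accompanied by an arbitrary change
$\delta_\epsilon Y$. From \eqref{metric},
\begin{equation}\label{Xi}
\delta_\epsilon E=D\Xi+[E,\epsilon_L]\qquad\qquad \Xi=\epsilon_M+[\epsilon_L,Y]+\delta_\epsilon Y\,.
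\end{equation}
As the torsion vanishes, $\delta_\epsilon g=\mathcal L_\xi g$ with $\xi=\Xi^Ie_I$.

Let $\delta a$ be any linearized solution, so that $D_a\delta a=0$. The last two terms of
\eqref{theta} vanish on flat connections. Taking the antisymmetrized variation of the remaining
ones gives
\begin{equation}\label{current}
8\pi G\,\Omega(\delta,\delta_\epsilon)=\langle D_a\epsilon\wedge\delta a\rangle
+\dd\big[\delta\beta(\delta,\delta_\epsilon)\big]
=\dd\big[\langle\epsilon,\delta a\rangle+\delta\beta(\delta,\delta_\epsilon)\big]\,.
\end{equation}
Here $\delta\beta$ is the exterior derivative of $\beta$ in field space. The last bracket and
$8\pi G\,\cK_\xi$ thus differ by a closed one-form. Both are linear and local in
$(\epsilon,\delta_\epsilon Y)$. We may therefore multiply these parameters by a function of $r$ that
equals one near the circle of integration and vanishes at smaller radius. By Stokes' theorem the
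closed form has zero period, and we arrive at
\begin{equation}\label{master}
\oint\cK_\xi=\frac{k}{2\pi}\oint\dd\vp\,\big[\langle\epsilon,\delta a_\vp\rangle
+\delta\beta_\vp(\delta,\delta_\epsilon)\big]\,.
\end{equation}
This holds at every radius and for any holonomy of $a$. The first term is the Chern--Simons charge.
Our task is to find boundary conditions under which the second term disappears at infinity, while
all six currents remain free.

\section{Maximal flat space boundary conditions}\label{s3}

Section \ref{s31} defines the boundary conditions and section \ref{s32} solves the field equations.
Section \ref{s33} determines the transformations that preserve them. The charges and their algebra
are obtained in section \ref{s34}.

\subsection{Boundary conditions}\label{s31}

From now on $a=a_u(u,\vp)\,\dd u+a_\vp(u,\vp)\,\dd\vp$. All six currents are state-dependent, and we
require $\sigma>0$. As in \cite{PTT}, we specify $a_u$ through a boundary Hamiltonian density $\cH$,
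\begin{equation}\label{au}
\langle a_u,\delta a_\vp\rangle=\delta\cH\,.
\end{equation}
Our choice is
\begin{equation}\label{H}
\cH=U\mathcal J+N\mathcal P+\mu_\sigma\sigma+\mu_\kappa\kappa+\mu_\tau\tau+\mu_\nu\nu+f\kappa\nu
\end{equation}
with the Sugawara bilinears (compare \cite{BG})
\begin{equation}
\mathcal J=\kappa\nu-\sigma\chi+\tau\lambda\qquad\qquad \mathcal P=\sigma\lambda+\tfrac12\kappa^2\,.
\end{equation}
The six chemical potentials $U,N,\mu_\sigma,\mu_\kappa,\mu_\tau,\mu_\nu$ are arbitrary smooth
state-independent functions of $(u,\vp)$, with $N>0$. They couple to six independent quantities,
since $(\mathcal J,\mathcal P,\sigma,\kappa,\tau,\nu)$ determine all currents when $\sigma>0$. The
coupling $f$ is any non-zero constant.

It is convenient to use the vector $v=\partial_u-U\partial_\vp$. A subscript $v$ denotes contraction
with it, and an overdot denotes the derivative along it. Equation \eqref{au} gives
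$a_u=Ua_\vp+a_v$ with
\begin{equation}\label{av}
\begin{aligned}
\sigma_v&=0&\qquad \kappa_v&=f\kappa+\mu_\nu&\qquad \lambda_v&=\mu_\tau\\
\tau_v&=N\sigma& \nu_v&=N\kappa+f\nu+\mu_\kappa& \chi_v&=-N\lambda-\mu_\sigma\,.
\end{aligned}
\end{equation}
With the abbreviation $\cD X=\partial_uX-(UX)'$, the flatness conditions \eqref{flat} become
\begin{subequations}\label{eom}
\begin{align}
\cD\sigma&=\kappa_v\sigma \label{e1}\\
\cD\kappa&=\kappa_v'-\mu_\tau\sigma \label{e2}\\
\cD\tau&=(N\sigma)'+\kappa_v\tau+(f\nu+\mu_\kappa)\sigma \label{e3}\\
\cD\nu&=\nu_v'-\mu_\tau\tau-\mu_\sigma\sigma \label{e4}\\
\cD\lambda&=\mu_\tau'+\mu_\tau\kappa-\kappa_v\lambda \label{e5}\\
\cD\chi&=\chi_v'+(f\nu+\mu_\kappa)\lambda-\mu_\tau\nu-\mu_\sigma\kappa-\kappa_v\chi\,. \label{e6}
\end{align}
\end{subequations}
The first four equations do not contain $\lambda$ or $\chi$.

The radial dependence is supplied by
\begin{equation}\label{Y}
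Y=(r+H)P_1-qP_2+\frac{\gamma}{r}P_3
\end{equation}
where
\begin{equation}\label{gH}
q=\frac\tau\sigma\qquad\qquad \gamma=-\frac{Nq}{f}\qquad\qquad
H=\frac1\sigma\Big(\nu-q'-\frac{\dot\gamma}{N}\Big)\,.
\end{equation}
The reason for this choice will appear in \eqref{betaasy}. The dreibein \eqref{metric} reads
\begin{subequations}\label{E}
\begin{align}
E^1&=\dd r+\dd H+(r+H)\bm\kappa+\bm\chi-q\bm\lambda\\
E^2&=(r+H)\bm\sigma+\bm\nu-\dd q+\gamma\bm\lambda/r\\
E^3&=N\sigma\,\dd u+\dd(\gamma/r)-\gamma\bm\kappa/r\,.
\end{align}
\end{subequations}
We call the resulting metric $g[a]$. With $s=H\sigma+\nu-q'$, its components in the basis
$(\partial_r,v,\partial_\vp)$ are
\begin{equation}\label{gexp}
\begin{aligned}
g_{rr}&=2\gamma/r^2 &\qquad g_{vv}&=-2rN\sigma\kappa_v+(2N^2\sigma\lambda+\dots)+\cO(1/r)\\
g_{rv}&=-N\sigma+\cO(1/r) & g_{v\vp}&=r(\dots)+(N\tau\lambda-N\sigma\chi+\dots)+\cO(1/r)\\
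g_{r\vp}&=\cO(1/r) & g_{\vp\vp}&=r^2\sigma^2+2r\sigma s+\cO(1)\,.
\end{aligned}
\end{equation}
The dots stand for terms independent of $\lambda$ and $\chi$. The fields $\sigma$ and $H$ play the
roles of the Weyl and radial translation modes of \cite{GGZ}.

Set $z=1/r$. In the coordinates $(u,z,\vp)$ the metric $z^2g[a]$ is smooth up to $z=0$, where it
equals
\begin{equation}
2\gamma\,\dd z^2+2N\sigma\,\dd u\,\dd z+\sigma^2(\dd\vp+U\dd u)^2\,.
\end{equation}
This is Lorentzian, and $z=0$ is a null surface. So $g[a]$ has a smooth null infinity.

We can now state the boundary conditions. \emph{A metric $g$ is admissible if $\hat g=z^2g$ is
smooth up to $z=0$ and}
\begin{equation}\label{bc}
\hat g=z^2g[a]+\cO(z^3)
\end{equation}
\emph{in the coordinates $(u,z,\vp)$, for some currents with $\sigma>0$ that obey
\eqref{e1}--\eqref{e4}.} The functions $\lambda(u,\vp)$ and $\chi(u,\vp)$ are unrestricted. Imposing
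evolution equations on the leading boundary data is familiar from \cite{Troessaert}.

For given chemical potentials the currents are local functions of the metric. From \eqref{gexp} one
reads off in turn $\sigma$ from $g_{\vp\vp}$, $\tau$ from $g_{rr}$, $\kappa$ from the leading term of
$g_{vv}$, $\nu$ from $s=2(\nu-q')-\dot\gamma/N$, and finally $\lambda$ and $\chi$ from the $\cO(1)$
terms of $g_{vv}$ and $g_{v\vp}$. The remainder in \eqref{bc} affects none of these coefficients.

This remainder does not contribute to boundary integrals either. In the coordinates $(u,z,\vp)$, the
density $z^2\theta^\mu$ is a smooth function of $z$, of $\hat g$ and $\delta\hat g$, and of their
derivatives $z\partial_\mu$. The same holds for $z^2\cK_\xi^{\mu\nu}$ if $\xi$ is smooth up to $z=0$.
Hence
\begin{equation}\label{count}
\text{terms of order $z^3$ in $\hat g$ and $\delta\hat g$ change $\theta^\mu$ and
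$\cK_\xi^{\mu\nu}$ only by $\cO(z)$.}
\end{equation}

\subsection{Solutions}\label{s32}

If all of \eqref{eom} hold, then $g[a]$ is exactly flat. These equations can be solved for arbitrary
smooth initial currents with $\sigma>0$. Indeed, $(\sigma,\kappa,\lambda)$ obey a closed semilinear
hyperbolic system with diagonal principal part and characteristic speeds $-U$, $-U-f$ and $-U$. It
has a unique solution on some $u$-interval, and \eqref{e1} preserves $\sigma>0$. The currents
$(\tau,\nu,\chi)$ then obey a linear system with the same principal part. For $\mu_\tau=0$ one can
solve \eqref{e2}, \eqref{e1} and \eqref{e5} successively as linear equations, and the solution exists
for all $u$.

Conversely, Einstein's equations for an admissible metric imply \eqref{e5} and \eqref{e6}. To show
this, let $F_\lambda$ and $F_\chi$ be the left minus the right hand sides of these two equations.
Identify $L_n$ with $M_n$, so that $F$ and $C$ become vectors and the Lie bracket becomes the cross
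product. By \eqref{e1}--\eqref{e4} we have $F=-F_\lambda P_1\,\dd u\wedge\dd\vp$ and
$De=F_\chi P_1\,\dd u\wedge\dd\vp$. Therefore
\begin{equation}
DE=De+[F,Y]=t\,\dd u\wedge\dd\vp\qquad\qquad
t=(F_\chi-qF_\lambda)P_1+\frac{\gamma F_\lambda}{r}P_2\,.
\end{equation}
Expanding the double cross product shows that $DE+[C,E]=0$ is solved by
\begin{equation}
C=-\frac{1}{\sqrt{-g}}\Big(E_r\,(t\cdot E)-\tfrac12(t\cdot E_r)\,E\Big)\,.
\end{equation}
Here $E_r=P_1-\gamma P_3/r^2$ and $\sqrt{-g}=rN\sigma^2+\cO(1)$. For $i=u,\vp$ we have
$t\cdot E_i=\cO(1)$, while $t\cdot E_r=\cO(r^{-2})$. Thus
\begin{equation}\label{Cest}
C^1_i=\cO(1/r)\qquad\qquad C^2_i=\cO(r^{-2})\qquad\qquad C^3_i=\cO(r^{-2})\,.
\end{equation}

The curvature of $g[a]$ is $\mathcal R=F+DC+\frac12[C,C]$, and $\mathcal R_{u\vp}\cdot E_i$ equals
$\sqrt{-g}\,G^r{}_i$ up to a sign, where $G^\mu{}_\nu$ is the Einstein tensor. The estimates
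\eqref{Cest} give $\mathcal R^1_{u\vp}=-F_\lambda+\cO(1/r)$, $\mathcal R^2_{u\vp}=\cO(1/r)$ and
$\mathcal R^3_{u\vp}=\cO(r^{-2})$. If $F_\lambda=0$, then
$C^1=F_\chi\,\dd u/(r\sigma)+\cO(r^{-2})$ along the boundary directions, and so
$\mathcal R^2_{u\vp}=-F_\chi/r+\cO(r^{-2})$. It follows that
\begin{equation}\label{constraints}
\mathcal R_{u\vp}\cdot E_v=N\sigma F_\lambda+\cO(1/r)\qquad\quad
\mathcal R_{u\vp}\cdot E_\vp\big|_{F_\lambda=0}=-\sigma F_\chi+\cO(1/r)\,.
\end{equation}
The remainder in \eqref{bc} does not change these limits. The Weyl transformation of the Einstein
tensor gives
\begin{equation}
\sqrt{-g}\,G^z{}_i=\sqrt{-\hat g}\,\Big(\frac1z\,\hat G^z{}_i+\frac{1}{2z^2}\,\partial_i\hat g^{zz}\Big)\,,
\end{equation}
and $\hat G^z{}_i$ contains no second $z$-derivatives. So the remainder contributes $\cO(z)$.
Einstein's equations therefore imply $F_\lambda=0$ and then $F_\chi=0$.

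In summary, every admissible solution agrees, up to the remainder in \eqref{bc}, with an exact
solution $g[a]$ with flat $a$. The latter are parametrized by six free functions of $\vp$.

\subsection{Boundary condition preserving transformations}\label{s33}

The transformation $\delta_\epsilon a=D_a\epsilon$ with $\epsilon=\epsilon(u,\vp)$ preserves
\eqref{av} if and only if
\begin{equation}\label{epseq}
\partial_u\epsilon+[a_u,\epsilon]=\frac{\partial a_u}{\partial a_\vp}\,
\big(\epsilon'+[a_\vp,\epsilon]\big)\,.
\end{equation}
This linear system has the same structure as \eqref{eom}. The Lorentz part obeys a closed system with
diagonal principal part, and it acts as a source for the translation part. We can therefore prescribe
all six components of $\epsilon$ freely on a reference cut $u=u_0$.

Let $\delta_\epsilon Y$ be the change of \eqref{Y} induced by $\delta_\epsilon a$, and let
$\xi[\epsilon]=\Xi^Ie_I$ with $\Xi$ as in \eqref{Xi}. Then
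$\mathcal L_{\xi[\epsilon]}\,g[a]=\delta_\epsilon g[a]$ holds exactly. To find the large-$r$ behaviour
we need the dual frame. In the basis $(\partial_r,v,\partial_\vp)$ the dreibein has components
\begin{equation}\label{Ecomp}
\begin{aligned}
E^1&=\big(1,\ r\kappa_v+\cO(1),\ r\kappa+\cO(1)\big)\\
E^2&=\big(0,\ \cO(1),\ r\sigma+s+\cO(1/r)\big)\\
E^3+\gamma r^{-2}E^1&=\big(0,\ N\sigma+\dot\gamma/r+\cO(r^{-2}),\ \gamma'/r+\cO(r^{-2})\big)\,.
\end{aligned}
\end{equation}
Hence $\sqrt{-g}=E^2_\vp\,\big(N\sigma+\dot\gamma/r+\cO(r^{-2})\big)$ and
\begin{equation}\label{dual}
\begin{aligned}
e_1&=\big(1+\cO(1/r)\big)\partial_r+\Big(\frac{\gamma}{N\sigma r^2}+\cO(r^{-3})\Big)v+\cO(r^{-3})\,\partial_\vp\\
e_2&=\cO(1)\,\partial_r+\cO(r^{-2})\,v+\frac{1+\cO(r^{-2})}{E^2_\vp}\,\partial_\vp\\
e_3&=\cO(r)\,\partial_r+\Big(\frac{1}{N\sigma}+\cO(1/r)\Big)v+\cO(1/r)\,\partial_\vp\,.
\end{aligned}
\end{equation}
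Let $\epsilon^\sigma$ and $\epsilon^\tau$ be the coefficients of $L_1$ and $P_3$ in $\epsilon$. Then
\begin{equation}
\xi[\epsilon]=\Big(\frac{\epsilon^\tau-q\epsilon^\sigma}{N\sigma}+\cO(1/r)\Big)v
+\Big(\frac{\epsilon^\sigma}{\sigma}+\cO(1/r)\Big)\partial_\vp+\cO(r)\,\partial_r\,.
\end{equation}
All components are rational in $r$. So $\xi[\epsilon]$ is smooth up to $z=0$ and tangent to null
infinity. In particular it preserves the order of the remainder in \eqref{bc}.

No other vector field is tangent to the family of solutions $g[a]$. To see this, work on the
universal cover. There the solutions of $D_a\epsilon=0$ form a six-dimensional space, and they yield
Killing vectors. If such a solution has $\Xi=0$, then \eqref{Xi} forces $\epsilon_L=0$ and hence
$\epsilon=0$. So we obtain all six Killing vectors in this way. Now suppose that
$\mathcal L_\xi g[a]=\delta g[a]$ for a linearized solution $\delta a$. On the cover
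$\delta a=D_a\epsilon$ for some $\epsilon$, and $\xi-\xi[\epsilon]$ is Killing. After adjusting
$\epsilon$ we have $\xi=\xi[\epsilon]$. The difference $\epsilon(u,\vp+2\pi)-\epsilon(u,\vp)$ is
covariantly constant and has $\Xi=0$. It therefore vanishes, and $\epsilon$ is periodic.

\subsection{Canonical boundary charges and asymptotic symmetry algebra}\label{s34}

We now evaluate $\beta_\vp$. The chemical potentials are fixed, so $v$ is state-independent. From
\eqref{E} and \eqref{Ecomp}, the variations of the dreibein have components
\begin{equation}
\begin{aligned}
\delta E^1&=\big(0,\ r\,\delta\kappa_v+\cO(1),\ \cO(r)\big)\\
\delta E^2&=\big(0,\ \cO(1),\ \cO(r)\big)\\
\delta E^3&=\big(\cO(r^{-2}),\ \cO(1),\ \cO(1/r)\big)\,.
\end{aligned}
\end{equation}
Contracting with \eqref{dual} gives the matrix $S^I{}_J=\delta E^I(e_J)$:
\begin{equation}
\begin{aligned}
S^1{}_1&=\frac{\gamma\,\delta\kappa_v}{N\sigma r}+\cO(r^{-2})&\qquad S^2{}_1,\ S^3{}_2&=\cO(r^{-2})\\
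S^2{}_2&=\delta\ln E^2_\vp+\cO(r^{-2})& S^1{}_2,\ S^2{}_3&=\cO(1)\,.
\end{aligned}
\end{equation}
The trace of $S$ is $\delta\ln\sqrt{-g}$, which fixes
\begin{equation}
S^3{}_3=\delta\ln\big(N\sigma+\dot\gamma/r\big)-S^1{}_1+\cO(r^{-2})\,.
\end{equation}
Since $E^1_\vp=\cO(r)$ and $E^3_\vp=\cO(1/r)$, only the middle term of \eqref{ES} survives at large
$r$. The two contributions to \eqref{beta} are then
\begin{align}
\tfrac12\epsilon_{IJK}E^I_\vp S^{JK}&=\frac{\gamma}{N}\,\delta\kappa_v
-\frac{r\sigma+s}{2\sigma}\,\delta\sigma
-\frac\sigma2\,\delta\Big(\frac{\dot\gamma}{N\sigma}\Big)+\cO(1/r)\\
-\langle Y,\delta\omega_\vp\rangle&=(r+H)\,\delta\sigma+q\,\delta\kappa+\cO(1/r)\,.
\end{align}
With $\delta\kappa_v=f\delta\kappa$ and $s=H\sigma+\nu-q'$, their sum is
\begin{equation}\label{betaasy}
\beta_\vp=\frac12\,\delta\Big(r\sigma-\frac{\dot\gamma}{N}\Big)
+\Big(q+\frac{f\gamma}{N}\Big)\delta\kappa
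+\frac{1}{2\sigma}\Big(H\sigma-\nu+q'+\frac{\dot\gamma}{N}\Big)\delta\sigma+\cO(1/r)\,.
\end{equation}
The coefficients of $\delta\kappa$ and $\delta\sigma$ vanish by the definitions \eqref{gH}. This is
the step that needs $f\neq0$. The first term is a total variation. The remainder is rational in $r$,
with coefficients that are local in the currents, so its variation is also $\cO(1/r)$. We conclude
that $\delta\beta_\vp=\cO(1/r)$.

By \eqref{master} and \eqref{count}, the Iyer--Wald charges of every admissible solution are therefore
finite and given by
\begin{equation}\label{dQ}
\delta Q[\epsilon]=\lim_{r\to\infty}\oint\cK_{\xi[\epsilon]}
=\frac{k}{2\pi}\oint\dd\vp\,\langle\epsilon,\delta a_\vp\rangle\,.
\end{equation}
We show in section \ref{s61} that this expression does not depend on $u$. Choosing $\epsilon$
state-independent on the reference cut, we can integrate it to
\begin{equation}\label{Q}
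Q[\epsilon]=\frac{k}{2\pi}\oint_{u=u_0}\dd\vp\,\langle\epsilon,a_\vp\rangle\,.
\end{equation}
The six currents are free on that cut and the bilinear form is non-degenerate. So $\delta Q[\epsilon]$
vanishes identically only for $\epsilon=0$, and there are six independent towers.

The brackets of the charges are
\begin{equation}
\{Q[\epsilon_1],Q[\epsilon_2]\}=\delta_{\epsilon_1}Q[\epsilon_2]
=Q\big[[\epsilon_1,\epsilon_2]\big]+\frac{k}{2\pi}\oint\dd\vp\,\langle\epsilon_1',\epsilon_2\rangle\,.
\end{equation}
For the modes $L^a_n=Q[e^{-in\vp}L_a]$ and $M^a_n=Q[e^{-in\vp}M_a]$ this yields
\begin{subequations}\label{ASA}
\begin{align}
\{L^a_n,L^b_m\}&=(a-b)L^{a+b}_{n+m}\\
\{L^a_n,M^b_m\}&=(a-b)M^{a+b}_{n+m}-ink\,\eta_{ab}\,\delta_{n+m,0}\\
\{M^a_n,M^b_m\}&=0\,.
\end{align}
\end{subequations}
Thus the Einstein--Hilbert charges generate the $\isl_k$ algebra of \cite{GMR}, with the same level,
for all chemical potentials and all $f\neq0$.

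\section{Upper bound on the number of towers}\label{s4}

In this section the spacetime dimension $D\geq3$ and the boundary conditions are arbitrary. At finite
radius the number $D+3$ is known from the extended corner algebra \cite{CL,FOPS}. It is not obvious
that this bounds the number of towers at infinity, since the finite part of a charge can combine many
different orders of an asymptotic expansion. Section \ref{s41} defines the number of towers and
section \ref{s42} proves the bound.

\subsection{Counting towers}\label{s41}

Fix a solution and a value of $u$, and let $y^A$ be $D-2$ local coordinates on the cut. Consider
vector fields $\xi[\epsilon]$ and linearized solutions $\delta g[\psi]$, where $\epsilon$ and $\psi$
are finite collections of arbitrary functions of $y$. We make two assumptions.
\begin{description}
\item[Locality.] On the surface of radius $r$, the fields $\xi$ and $\delta g$ and their first
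derivatives are obtained from $\epsilon$ and $\psi$ by linear differential operators in $y$. These have
smooth coefficients, and their order is at most some $d$ independent of $r$.
\item[Finiteness.] For $\epsilon$ supported in the coordinate patch, integrate by parts to write
$\oint\cK_\xi=\int\dd^{D-2}y\;\epsilon\cdot\mathsf M_r\psi$. As $r\to\infty$, the coefficients of the
matrix differential operator $\mathsf M_r$ converge, together with all their $y$-derivatives, to those
of an operator $\mathsf M$.
\end{description}
The dependence on $r$ and on the background is otherwise unrestricted. Logarithms and growing modes are
allowed, and so are local state-dependent redefinitions of $\epsilon$. We do not assume integrability or
conservation. If the order of the operators grows along an asymptotic expansion, one may drop the terms
that do not contribute to the limit, since the proof below does not use the field equations.

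Let $\mathrm{rk}_{j,y}\,\mathsf M$ be the dimension of the space of Taylor polynomials of degree $j$ of
$\mathsf M\psi$ at the point $y$, as $\psi$ varies. A single arbitrary function has
$T_j=\binom{j+D-2}{D-2}$ such Taylor coefficients. We define the number of towers as
\begin{equation}\label{n}
n=\sup_y\ \limsup_{j\to\infty}\ \frac{\mathrm{rk}_{j,y}\,\mathsf M}{T_j}\,.
\end{equation}
If the charges have the form $\oint\sum_{i=1}^m\epsilon^i\,\delta\mathcal Q_i$ with arbitrary functions
$\delta\mathcal Q_i$, then $n=m$, as it should be.

\subsection{Proof of the bound}\label{s42}

We claim that under these assumptions
\begin{equation}\label{bound}
n\leq D+3\,.
\end{equation}
Formula \eqref{IWform} holds in any dimension. With $\Pi^{\mu\nu}=h^{\mu\nu}-\frac12hg^{\mu\nu}$, the
terms in $\cK^{ur}_\xi$ that contain $u$- or $r$-derivatives of $\xi$ are
\begin{equation}
\frac{\sqrt{-g}}{16\pi G}\Big(\Pi^{uu}\,\partial_u\xi^r-\Pi^{rr}\,\partial_r\xi^u
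+\Pi^{ur}\,(\partial_r\xi^r-\partial_u\xi^u)\Big)\,.
\end{equation}
Derivatives along $y$ can be integrated by parts. So at each radius the charge depends on $\xi$ only
through the $D+3$ functions
\begin{equation}
\mathsf A_r\epsilon=\big(\xi^\mu,\ \partial_u\xi^r,\ \partial_r\xi^u,\
\partial_r\xi^r-\partial_u\xi^u\big)\,.
\end{equation}
This means that $\mathsf M_r=\mathsf A_r^\dagger\mathsf B_r$, where the formal adjoint
$\mathsf A_r^\dagger$ has order at most $d$, and $\mathsf B_r\psi$ has $D+3$ components and order at
most $d+1$. The degree $j$ Taylor polynomial of $\mathsf M_r\psi$ is determined by the degree $j+d$
Taylor polynomial of $\mathsf B_r\psi$. Therefore
\begin{equation}\label{rank}
\mathrm{rk}_{j,y}\,\mathsf M_r\leq(D+3)\,T_{j+d}\qquad\text{for every } r\,.
\end{equation}
The left hand side is the rank of a finite matrix of fixed size, which acts on the Taylor coefficients
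of $\psi$ up to degree $j+2d+1$. By the finiteness assumption this matrix converges as $r\to\infty$.
Minors that vanish for all $r$ also vanish in the limit, so \eqref{rank} holds for $\mathsf M$. Since
$T_{j+d}/T_j\to1$ as $j\to\infty$, we obtain \eqref{bound}.

The boundary conditions of section \ref{s3} satisfy both assumptions, because all $u$-derivatives can
be eliminated with \eqref{eom} and \eqref{epseq}. By \eqref{dQ} their operator $\mathsf M$ is a constant
invertible $6\times6$ matrix. So \emph{the maximal number of towers in three dimensions is exactly six}.
In four dimensions there can be at most seven.

The same proof applies to other standard charges. The Barnich--Brandt form \cite{BB} depends on $\xi$
only through $\xi^\mu$ and $\nabla_{[\mu}\xi_{\nu]}$. This gives $n\leq D(D+1)/2$, which is again six in
three dimensions. The Regge--Teitelboim surface term \cite{RT} depends only on the lapse, the shift and
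the radial derivative of the lapse. This gives $n\leq D+1$, so that term can detect at most four of our
six towers. The bounds do not cover charges modified by arbitrary corner terms.

\section{Special cases}\label{s5}

Section \ref{s51} recovers the Bondi gauge solutions. Section \ref{s52} checks one of the new charges
directly in the metric formula. Section \ref{s53} applies our method to the metrics of \cite{GMR}.

\subsection{$\mathfrak{bms}_3$}\label{s51}

Take $N=1$ and let the other five chemical potentials vanish. The restriction $\sigma=1$,
$\kappa=\tau=\nu=0$ is consistent with \eqref{eom} and gives $q=\gamma=H=0$. What remains is
\begin{equation}\label{bondi}
\dd s^2=2\lambda\,\dd u^2-2\,\dd u\,\dd r-2\chi\,\dd u\,\dd\vp+r^2\dd\vp^2\qquad\quad
\partial_u\lambda=0\qquad\partial_u\chi=-\lambda'\,.
\end{equation}
This is the general solution in Bondi gauge \cite{BT}. Our phase space thus contains Minkowski space,
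conical defects, flat space cosmologies and all their BMS images, at fixed values of the chemical
potentials. Time translations correspond to $\epsilon=a_u$ and have the charge
$\frac{1}{8\pi G}\oint\dd\vp\,\lambda$. For Minkowski space, $\lambda=-\frac12$, this is the familiar
value $-1/(8G)$. The four restrictions above are those that reduce \eqref{ASA} to $\mathfrak{bms}_3$ in
section 5.1 of \cite{GMR}.

\subsection{A direct check of a new charge}\label{s52}

Consider the solution \eqref{bondi} with $\lambda=\chi=0$, and two constants $c_1$ and $c_2$. The
parameter $\epsilon=c_1P_2$ solves \eqref{epseq}, and \eqref{Xi} gives
\begin{equation}
\xi=-\frac{c_1}{fr}\,\partial_u\,.
\end{equation}
This vector field vanishes on null infinity, yet \eqref{dQ} predicts that it measures $\kappa$. The
linearized solution $\delta\kappa=c_2$, $\delta\sigma=fc_2u$ has
\begin{equation}
h_{uu}=-2fc_2r\qquad\quad h_{ur}=-fc_2u\qquad\quad h_{\vp\vp}=2fc_2ur^2\,.
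\end{equation}
At $u=0$ the five terms in the bracket of \eqref{IWform}, with $\mu\nu=ur$, equal
$1,\,0,\,-\frac12,\,\frac52,\,-2$ times $c_1c_2/r$. Their sum gives
$\cK^{ur}_\xi=c_1c_2/(8\pi G)$, in agreement with \eqref{dQ}.

\subsection{Grumiller--Merbis--Riegler metrics}\label{s53}

The boundary conditions of \cite{GMR} have $\delta a_u=0$ and $b=e^{rL_0}e^{(M_1+M_{-1})/2}$. We can
write $b=e^Ye^{rL_0}$ with
\begin{equation}
Y=\rho P_1+\frac{1}{2\rho}P_3\qquad\qquad \rho=e^r\,.
\end{equation}
The factor $e^{rL_0}$ only rotates the dreibein and can be dropped. We assume
$w=\sigma\tau_u-\tau\sigma_u\neq0$, as is needed for the asymptotic Killing vectors of \cite{GMR} to
exist.

Here $\delta E_u=\delta E_r=0$, so $S^I{}_J=\delta E^I_\vp\,p_J$ with $p_J=\dd\vp(e_J)$. To leading order
$E_\vp=(\rho\kappa,\rho\sigma,\tau)$. Inverting the dreibein gives
\begin{equation}
p_1=\frac{p_3}{2\rho^2}\qquad\quad p_2=\frac{\tau_u+\cO(\rho^{-2})}{\rho w+\cO(1)}\qquad\quad
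p_3=-\frac{\rho\sigma_u+\nu_u+\cO(1/\rho)}{\rho w+\cO(1)}\,.
\end{equation}
With all dreibein components taken along $\vp$, equation \eqref{ES} becomes
\begin{equation}
\epsilon_{IJK}E^IS^{JK}=p_1(E^2\delta E^1-E^1\delta E^2)+p_2(E^3\delta E^1-E^1\delta E^3)
+p_3(E^3\delta E^2-E^2\delta E^3)\,.
\end{equation}
There are two cases, depending on the chemical potential $\sigma_u$, which is called $\mu^+_L$ in
\cite{GMR}.

First suppose that $\sigma_u\neq0$ somewhere on the cut. Then
\begin{equation}
\beta_\vp=\rho\Big[\delta\sigma+\frac{\sigma_u}{2w}(\sigma\delta\tau-\tau\delta\sigma)\Big]+\cO(1)
\qquad\quad
\delta\beta_\vp=\frac{\rho\,\sigma_u}{2w}\,\delta\sigma\wedge\delta\tau+\cO(1)\,.
\end{equation}
We can choose $\delta_\epsilon\sigma\neq0$ near such a point, and take $\delta\sigma=0$ with
$\delta\tau$ arbitrary. By \eqref{master} \emph{the Iyer--Wald charges diverge like $e^r$}.

Now suppose that $\sigma_u=0$ on the whole cut. Then
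\begin{equation}
\beta_\vp=\rho\,\delta\sigma+\frac{1}{2\sigma}\Big[\tau\delta\kappa-\kappa\delta\tau
+\frac{\nu_u}{\tau_u}(\sigma\delta\tau-\tau\delta\sigma)\Big]+\cO(1/\rho)\,,
\end{equation}
so the charges are finite. Up to total variations the limit is $\tau\,\delta\zeta+W\delta\sigma$, where
$\zeta=\kappa/\sigma$ and $W=\frac12q\,(\zeta-\nu_u/\tau_u)$. Formula \eqref{master} holds for any pair
$(a,Y)$ that describes the given metric. We change this pair in three steps.
\begin{enumerate}
\item Replace $e\to e+D(WP_1)$ and $Y\to Y-WP_1$. This leaves $E$, $\omega$ and $\tau$ unchanged and adds
$-W\delta\sigma$ to $\beta_\vp$.
\item Pass to the null-rotated frame with $P_2\to P_2+\zeta P_1$, in which the current $\kappa$ vanishes.
Under a rotation $E\to\Lambda E$, the form \eqref{beta} changes by
$\dd\langle Y,\varsigma\rangle+\langle e,\varsigma\rangle$, where $\varsigma=\delta\Lambda\,\Lambda^{-1}$
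and all quantities refer to the new frame. Up to a total $\vp$-derivative this adds $-\tau\,\delta\zeta$
to $\beta_\vp$.
\item Replace $e\to e-D(qP_2)$ and $Y\to Y+qP_2$. This sets the current $\tau$ to zero. It leaves
$\beta_\vp$ unchanged, because now $\delta\kappa=0$.
\end{enumerate}
After these steps $\oint\dd\vp\,\delta\beta_\vp$ tends to zero, and the new connection $\tilde a_\vp$ has
only four non-vanishing components. The charges are
$\frac{k}{2\pi}\oint\dd\vp\,\langle\tilde\epsilon,\delta\tilde a_\vp\rangle$, so \emph{there are at most
four towers}.

The Chern--Simons results of \cite{GMR} are unaffected by this. What we have shown is that their metrics
do not transfer those results to the Einstein--Hilbert charges.

\section{Discussion}\label{s6}

We return to the boundary conditions of section \ref{s3}. Section \ref{s61} proves conservation of the
charges, section \ref{s62} establishes the variational principle, and section \ref{s63} describes the
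limits of our results.

\subsection{Charge conservation}\label{s61}

On-shell we have $\dd\langle\epsilon,\delta a\rangle=\langle\delta_\epsilon a\wedge\delta a\rangle$, as in
\eqref{current}. Therefore
\begin{equation}
\partial_u\,\delta Q[\epsilon]=\frac{k}{2\pi}\oint\dd\vp\,
\big(\langle\delta_\epsilon a_u,\delta a_\vp\rangle-\langle\delta a_u,\delta_\epsilon a_\vp\rangle\big)=0\,.
\end{equation}
The integrand vanishes because, by \eqref{au}, each term is the Hessian of $\cH$ evaluated on the pair
$(\delta_\epsilon a_\vp,\delta a_\vp)$. So on every cut the Iyer--Wald expression is the variation of the
same function \eqref{Q}. This holds for arbitrary $u$- and $\vp$-dependent chemical potentials.

\subsection{Variational principle}\label{s62}

The full action is
\begin{equation}\label{action}
I=\frac{1}{16\pi G}\int\dd^3x\sqrt{-g}\,R
-\frac{1}{8\pi G}\int_{z=0}\dd u\,\dd\vp\,\big(N\mathcal P+\mu_\sigma\sigma+\mu_\kappa\kappa\big)\,.
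\end{equation}
By section \ref{s31} the boundary term is a finite local functional of the metric and the chemical
potentials. The bulk term vanishes on-shell.

Take any admissible metric, on-shell or not, and any variation through admissible metrics. We let the
chemical potentials vary as well. A surface of large constant $r$ contributes
$-\int\dd u\,\dd\vp\,\theta_{u\vp}$ to $\delta I_{\rm EH}$. By \eqref{count} we may evaluate this on
$g[a]$ and use \eqref{theta}.

The last two terms of \eqref{theta} vanish in the limit. For the first of them,
$\langle Y,\delta F_{u\vp}\rangle=\gamma\,\delta F_\lambda/r$. For the second, \eqref{Cest} together with
$E^1_i,E^2_i=\cO(r)$ and $E^3_i=\cO(1)$ gives $\langle E\wedge\delta C\rangle_{u\vp}=\cO(1/r)$. The term
$\dd\beta$ contributes only on the initial and final cuts. There remains
\begin{equation}
\langle e\wedge\delta\omega\rangle_{u\vp}=\langle a_u,\delta a_\vp\rangle-\delta\langle e_\vp,\omega_u\rangle\,.
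\end{equation}
From \eqref{H} and \eqref{av} we find
\begin{equation}
\cH-\langle e_\vp,\omega_u\rangle=N\mathcal P+\mu_\sigma\sigma+\mu_\kappa\kappa\,,
\end{equation}
which is the integrand of the boundary term in \eqref{action}. Moreover,
$\langle a_u,\delta a_\vp\rangle$ equals $\delta\cH$ minus the terms in which a chemical potential is
varied. Up to the usual terms on the initial and final slices, we obtain
\begin{multline}
\delta I=-\frac{1}{16\pi G}\int\dd^3x\sqrt{-g}\,G^{\mu\nu}\delta g_{\mu\nu}\\
-\frac{1}{8\pi G}\int_{z=0}\dd u\,\dd\vp\,\big(\mathcal J\delta U+\mathcal P\delta N
+\sigma\delta\mu_\sigma+\kappa\delta\mu_\kappa+\tau\delta\mu_\tau+\nu\delta\mu_\nu\big)\,.
\end{multline}
At fixed chemical potentials the action is thus stationary on every admissible solution. Varying the six
chemical potentials yields six independent response functions, which together determine all currents.

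For the metrics \eqref{bondi} with constant $\lambda<0$, the boundary term in \eqref{action} equals one
half of the Gibbons--Hawking--York term. This matches the known result for flat space boundary conditions
with two towers \cite{DGSS}.

\subsection{Outlook}\label{s63}

Our boundary conditions have the same charges and ASA as those of \cite{GMR}, but a different time
evolution. The Hamiltonian \eqref{H} is quadratic in the currents, so it belongs to the class of
deformations anticipated in the outlook of that paper. The limit $f\to0$ of our metrics is singular unless
$\tau=0$. Section \ref{s53} shows that the group element of \cite{GMR} does not give six finite metric
towers with $\delta a_u=0$. We have not excluded that some other group element does. Our phase space also
requires $\sigma>0$, so it does not contain the Heisenberg boundary conditions of \cite{GMR}, which have
$\sigma=0$.

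The number of towers depends on the definition of the charges. We used the Iyer--Wald charges because they
follow from the standard symplectic potential of the Einstein--Hilbert action with no further input. We
have not determined whether the Barnich--Brandt charges also attain their bound of six.

The main open question is whether the bound \eqref{bound} is attained at null infinity in four dimensions.
The three-dimensional result suggests where to look. The last two towers appeared only after we kept the
term in $g_{uu}$ that grows with $r$ and gave up the gauge condition $g_{rr}=0$.

\begin{thebibliography}{99}
\bibitem{BMS} H.~Bondi, M.~van der Burg and A.~Metzner, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 269} (1962) 21;
R.~Sachs, Phys.\ Rev.\ {\bf 128} (1962) 2851.
\bibitem{ABS} A.~Ashtekar, J.~Bi\v c\'ak and B.~Schmidt, ``Asymptotic structure of symmetry reduced general
relativity,'' Phys.\ Rev.\ D {\bf 55} (1997) 669.
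\bibitem{BC} G.~Barnich and G.~Comp\`ere, ``Classical central extension for asymptotic symmetries at null
infinity in three spacetime dimensions,'' gr-qc/0610130.
\bibitem{GMR} D.~Grumiller, W.~Merbis and M.~Riegler, ``Most general flat space boundary conditions in
three-dimensional Einstein gravity,'' arXiv:1704.07419.
\bibitem{GR} D.~Grumiller and M.~Riegler, ``Most general AdS$_3$ boundary conditions,'' arXiv:1608.01308.
\bibitem{CS} A.~Ach\'ucarro and P.~Townsend, Phys.\ Lett.\ B {\bf 180} (1986) 89;
E.~Witten, Nucl.\ Phys.\ B {\bf 311} (1988) 46.
\bibitem{DPS} E.~De Paoli and S.~Speziale, ``A gauge-invariant symplectic potential for tetrad general
relativity,'' arXiv:1804.09685.
\bibitem{RZ} R.~Ruzziconi and C.~Zwikel, ``Conservation and integrability in lower-dimensional gravity,''
arXiv:2012.03961.
\bibitem{Null} H.~Adami, M.~M.~Sheikh-Jabbari, V.~Taghiloo, H.~Yavartanoo and C.~Zwikel, ``Symmetries at
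null boundaries: two and three dimensional gravity cases,'' arXiv:2007.12759.
\bibitem{GGZ} M.~Geiller, C.~Goeller and C.~Zwikel, ``3d gravity in Bondi-Weyl gauge: charges, corners, and
integrability,'' arXiv:2107.01073.
\bibitem{Causal} H.~Adami, P.~Mao, M.~M.~Sheikh-Jabbari, V.~Taghiloo and H.~Yavartanoo, ``Symmetries at
causal boundaries in 2D and 3D gravity,'' arXiv:2202.12129.
\bibitem{Frames} A.~Campoleoni, L.~Ciambelli, A.~Delfante, C.~Marteau, P.~M.~Petropoulos and R.~Ruzziconi,
``Holographic Lorentz and Carroll frames,'' arXiv:2208.07575.
\bibitem{DM} A.~Delfante and C.~Markou, ``Carroll-Weyl symmetries in flat holography,'' arXiv:2609.36026.
\bibitem{DF} W.~Donnelly and L.~Freidel, ``Local subsystems in gauge theory and gravity,'' arXiv:1601.04744.
\bibitem{CL} L.~Ciambelli and R.~G.~Leigh, ``Isolated surfaces and symmetries of gravity,''
arXiv:2104.07643.
\bibitem{FOPS} L.~Freidel, R.~Oliveri, D.~Pranzetti and S.~Speziale, ``Extended corner symmetry, charge
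bracket and Einstein's equations,'' arXiv:2104.12881.
\bibitem{Geiller} M.~Geiller, ``Lorentz-diffeomorphism edge modes in 3d gravity,'' arXiv:1712.05269.
\bibitem{IW} J.~Lee and R.~M.~Wald, J.\ Math.\ Phys.\ {\bf 31} (1990) 725;
V.~Iyer and R.~M.~Wald, Phys.\ Rev.\ D {\bf 50} (1994) 846.
\bibitem{PTT} A.~P\'erez, D.~Tempo and R.~Troncoso, ``Boundary conditions for General Relativity on AdS$_3$
and the KdV hierarchy,'' arXiv:1605.04490.
\bibitem{BG} G.~Barnich and H.~Gonz\'alez, ``Dual dynamics of three dimensional asymptotically flat Einstein
gravity at null infinity,'' arXiv:1303.1075.
\bibitem{Troessaert} C.~Troessaert, ``Enhanced asymptotic symmetry algebra of AdS$_3$,'' arXiv:1303.3296.
\bibitem{BB} G.~Barnich and F.~Brandt, ``Covariant theory of asymptotic symmetries, conservation laws and
central charges,'' hep-th/0111246.
\bibitem{RT} T.~Regge and C.~Teitelboim, Annals Phys.\ {\bf 88} (1974) 286.
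\bibitem{BT} G.~Barnich and C.~Troessaert, ``Aspects of the BMS/CFT correspondence,'' arXiv:1001.1541.
\bibitem{DGSS} S.~Detournay, D.~Grumiller, F.~Sch\"oller and J.~Sim\'on, ``Variational principle and
one-point functions in three-dimensional flat space Einstein gravity,'' arXiv:1402.3687.
\end{thebibliography}

\end{document}
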